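# Logics of quantified announcements are Σ¹₁-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that satisfiability is Σ¹₁-complete for arbitrary public announcement logic (APAL), group announcement logic (GAL), coalition announcement logic (CAL) and positive announcement logic (APAL⁺). Two agents suffice, and common knowledge is not needed. The same holds for APAL without explicit announcement operators, and for arbitrary arrow update logic (AAUL) with one agent. In particular, none of these logics has recursively enumerable validities, which answers a question of Kuijer. The proof turns the indistinguishability test that van Ditmarsch, French and Galimullin used to refute the finite model property into a test for reachability.

## 1. Introduction

### Previous results

The logics APAL [3], GAL [1], CAL [2] and APAL⁺ [9] quantify over public announcements. AAUL [10] quantifies over arrow updates. The best previous lower bounds for satisfiability were as follows.

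- French and van Ditmarsch [12] proved Π⁰₁-hardness for APAL. Ågotnes, van Ditmarsch and French [4] proved it for APAL, GAL and CAL with multiple agents, and showed that the one-agent logics are decidable.
- Van Ditmarsch, van der Hoek and Kuijer [11] proved Π⁰₁-hardness for AAUL with six agents.
- Stronger bounds were known only after adding common knowledge. With it, the validities of AAUL are not recursively enumerable (Kuijer [17]), and satisfiability for APAL, GAL and CAL with three agents is Σ¹₁-hard (Galimullin and Kuijer [13]).

Kuijer [17, §5] asked whether the validities of APAL, GAL, CAL and AAUL themselves are recursively enumerable. Finitary calculi had been proposed for APAL and GAL, but they are unsound [16]. The survey [7] also raises the axiomatisation problem for *knowability logic*, the fragment of APAL without explicit announcements. APAL⁺ was expected to be decidable: the arXiv version of [9] announces this, deferring the proof to a companion paper.

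### New results

**Theorem 1.** *Let the set $A$ of agents be finite. Satisfiability is Σ¹₁-complete, and validity is Π¹₁-complete, for each of the following.*

*(a) APAL, GAL, CAL and APAL⁺ over S5 models, if $|A|\ge2$. Hardness holds for formulas with no nested quantifiers and only Boolean explicit announcements.*

*(b) Knowability logic over S5 models, if $|A|\ge2$.*

*(c) AAUL over all Kripke models, if $|A|\ge1$.*

**Corollary 2.** *None of these logics has a recursively enumerable, or even arithmetical, set of validities. None has a sound and complete calculus with finite, algorithmically checkable proofs.*

For APAL, GAL, CAL and AAUL the number of agents is optimal. Theorem 1 refutes the announced decidability of APAL⁺. It also refutes the co-r.e. upper bound stated in [12], which predates [16]. The known complete calculi use an infinitary rule and are unaffected.

### The idea

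Van Ditmarsch, French and Galimullin [8] force infinite models with a quantified formula **root**, which says that certain neighbouring worlds cannot be distinguished by any epistemic formula. We evaluate such a test before and after deleting the worlds satisfying a Boolean formula $m$:

$$\neg\mathbf{root}\wedge\langle\neg m\rangle\mathbf{root}.$$

If the deletion changes the answer, then an $m$-world is reachable in finitely many steps. Conversely, on an otherwise homogeneous line, the nearest $m$-world makes neighbours distinguishable, however far away it is. This gives the unbounded "eventually" needed for recurring tilings.

Some other ingredients are borrowed. Cells with ports and tests for commuting paths appear in [13]. The hub is a form of the spy-point technique [6]; compare [11, 12]. Section 6 uses private atoms as in [11]. That announcements can erase distinctions is the motivation for APAL with memory [5].

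## 2. Definitions and the upper bound

Fix a countably infinite set of atoms. A model is $M=(W,(R_i)_{i\in A},V)$. Except for AAUL, each $R_i$ is an equivalence relation, written $\sim_i$.

*Epistemic formulas* are built from atoms with Boolean connectives and the boxes $K_i$, whose duals are $\hat K_i$. *Positive* formulas are built from literals with $\wedge,\vee,K_i$, and *existential* formulas from literals with $\wedge,\vee,\hat K_i$. We use both terms up to equivalence, so the negation of an existential formula is positive.

$M|\alpha$ is the restriction of $M$ to the worlds satisfying $\alpha$. We have $M,x\models[\alpha]\varphi$ iff $M,x\models\alpha$ implies $M|\alpha,x\models\varphi$. Its dual is $\langle\alpha\rangle\varphi$. Given a *range* $\mathcal R$ of epistemic formulas, $[!]\varphi$ holds iff $[\alpha]\varphi$ holds for every $\alpha\in\mathcal R$. Its dual is $\langle!\rangle\varphi$.

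- In APAL the range consists of all epistemic formulas, and in APAL⁺ of all positive formulas.
- GAL has a quantifier $[G]$ for each $G\subseteq A$, with range $\mathcal R_G=\{\bigwedge_{i\in G}K_i\varphi_i:\varphi_i\text{ epistemic}\}$.
- In CAL, $[\langle G\rangle]\varphi$ holds iff for each $\alpha\in\mathcal R_G$ there is $\beta\in\mathcal R_{A\setminus G}$ such that $\alpha\to\langle\alpha\wedge\beta\rangle\varphi$ holds. In particular, $[\langle A\rangle]$ coincides with $[A]$.

For the announcement logics, fix distinct agents $a,b$. Call a range *rich* if it contains an equivalent of $K_b\varphi$ for every positive $\varphi$. Each of the four logics has a quantifier with a rich range.

An *arrow update* $U$ is a finite set of clauses $(\varphi,i,\psi)$. The model $M*U$ retains an $i$-arrow from $x$ to $y$ iff some clause $(\varphi,i,\psi)\in U$ has $M,x\models\varphi$ and $M,y\models\psi$. In AAUL, $[U]\varphi$ says that $\varphi$ holds in $M*U$, and $[\updownarrow]\varphi$ says that $[U]\varphi$ holds for every quantifier-free $U$.

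We use two standard facts.

- **Locality.** For epistemic $\beta$, the truth of $[!]\beta$ or $[\updownarrow]\beta$ at $x$ depends only on the submodel generated by $x$. Indeed, each instance $[\alpha]\beta$ or $[U]\beta$ is equivalent to an epistemic formula [18, 15].
- **Symmetry.** An automorphism of a model preserves truth, so it remains an automorphism after an announcement or update.

**Lemma 3.** *Satisfiability is in Σ¹₁ for all these logics.*

*Proof.* Expand a model by countably many predicates $W_s$, $R_{s,i}$ and $T_{s,\varphi}$. They denote the domain, the relations and the truth set of $\varphi$ after the finite sequence $s$ of announcements or updates.

The frame conditions and semantic clauses become conditions on these predicates. All are first-order, except the quantifier clauses. Those express $T_{s,\varphi}$ as a countable intersection, or intersection of unions, of other predicates $T_{s,\psi}$. Both kinds of condition pass to a countable elementary substructure containing a given world.

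Conversely, in any structure satisfying the conditions, $T_{s,\varphi}$ is the truth set of $\varphi$ in the model given by $W_s$ and the $R_{s,i}$. This follows, for all $s$ at once, by induction on the number of quantifiers in $\varphi$ and then on its length.

So $\varphi$ is satisfiable iff some structure on a subset of $\mathbb N$ satisfies the conditions and has $T_{\emptyset,\varphi}\neq\emptyset$. This requirement is arithmetical in a code for the structure. ∎

## 3. A criterion for recurring tilings

We reduce from the following problem, which Harel [14] proved Σ¹₁-complete. Given a finite set $T$ of Wang tiles and $t^*\in T$, is there a tiling of $\mathbb N^2$ with $t^*$ occurring infinitely often in the first column? Call such a tiling *recurring*, and fix an instance $(T,t^*)$.

### 3.1 Labellings of the plane

Put $D=\{-1,0,1\}^2$, with elements $0=(0,0)$, $e=(1,0)$, $n=(0,1)$ and $d=(1,1)$ singled out.

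A *label* is a tuple $(s_1,s_2,t,r)\in\{-,0,+\}^2\times T\times\{0,1\}$ such that $t=t^*$ whenever $s_1=0$ and $r=1$. Let $\Lambda$ be the set of labels. A label is *initial* if $s_1=s_2=0$, *inner* if neither sign is $-$, and *marked* if it is inner and $r=1$.

Let $\mathrm{Next}=\{(-,-),(-,0),(0,+),(+,+)\}$. Define three relations between labels $\ell,\ell'$.

- $C_0$ is equality.
- $C_e$ requires $(s_1,s_1')\in\mathrm{Next}$, $s_2=s_2'$ and $r=r'$. If both labels are inner, $t'$ must fit to the right of $t$.
- $C_n$ requires $(s_2,s_2')\in\mathrm{Next}$ and $s_1=s_1'$. If both labels are inner, $t'$ must fit above $t$.

A *solution* is a map $\lambda:\mathbb Z^2\to\Lambda$ such that $\lambda(0)$ is initial, $(\lambda(z),\lambda(z+g))\in C_g$ for all $z$ and $g\in\{e,n\}$, and every diagonal $z+\mathbb Zd$ carries a marked label.

**Lemma 4.** *A solution exists iff a recurring tiling exists.*

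*Proof.* In a solution, the signs at $(x,y)$ are those of $x$ and $y$. So the inner labels tile $\mathbb N^2$. For $y\ge0$, the diagonal through $(0,y)$ has a marked label at some $(k,y+k)$ with $k\ge0$. Since $r$ is constant on rows, the tile at $(0,y+k)$ is $t^*$. The tiling is therefore recurring.

Conversely, extend a recurring tiling arbitrarily to $\mathbb Z^2$ and use the true signs. Put $r=1$ on exactly those rows $y\ge0$ that have $t^*$ at $(0,y)$. Every diagonal meets every sufficiently high row inside $\mathbb N^2$, so this is a solution. ∎

### 3.2 Move systems

Our formulas will not force their models to be grids. They force the following weaker structure.

A *move system* consists of a set $X$, a subset $H$, unary predicates $L_\ell$ ($\ell\in\Lambda$) and $\mathrm{Mk}$, and relations $\to_g$ ($g\in D$) such that $\to_{-g}$ is the converse of $\to_g$. Write $\Diamond_g,\Box_g$ for the modalities of $\to_g$, and $\Diamond_u,\Box_u$ for their compositions along a word $u$. The empty composition is the identity.

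*Path formulas* are built from $\top$, $L_\ell$ and $\mathrm{Mk}$ using $\wedge$ and the $\Diamond_g$. A *matching pair* $(\pi,\rho)$ consists of two words over $D$, each of length at most 2, with the same sum in $\mathbb Z^2$. Put $\mathrm{Init}=\bigvee_{\ell\text{ initial}}L_\ell$ and

$$\mathrm{Loc}=\Big(\bigvee_\ell L_\ell\Big)\wedge\bigwedge_{g,g'\in D}\Diamond_g\Diamond_{g'}\top\wedge\Big(\mathrm{Mk}\to\bigvee_{\ell\text{ marked}}L_\ell\Big)\wedge\bigwedge_{\substack{g\in\{0,e,n\}\\(\ell,\ell')\notin C_g}}\neg(L_\ell\wedge\Diamond_gL_{\ell'}).$$

The system is *good* if:

- **(G1)** Every path formula true somewhere in $X$ is true somewhere in $H$.
- **(G2)** Init holds somewhere, and Loc holds throughout $H$.
- **(G3)** $\Diamond_\pi\varepsilon\to\Diamond_\rho\Diamond_0\varepsilon$ holds throughout $H$, for all matching pairs $(\pi,\rho)$ and path formulas $\varepsilon$.
- **(G4)** Each point of $H$ satisfies $\Diamond_u\mathrm{Mk}$ for some word $u$ over $\{0,d,-d\}$.

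**Proposition 5.** *If a good move system exists, then a solution exists.*

*Proof.* Consider words over $D\cup\Lambda$. A label acts as a test, $\Diamond_\ell\varphi=L_\ell\wedge\varphi$, and contributes zero to the sum of a word. Call $u$ *realised* if $\Diamond_u\top$ holds somewhere. Let $\bar u$ be $u$ reversed, with every letter from $D$ negated. Realised words are closed under taking factors, deleting labels, and $u\mapsto\bar u$. By (G1),

$$uv\text{ is realised}\iff\text{some point of }H\text{ satisfies }\Diamond_{\bar u}\top\wedge\Diamond_v\top.\tag{1}$$

This gives four rules.

- **(i)** If $u$ is realised, so is $ug$ for every $g\in D$, and so is $u\ell$ for some label $\ell$. This follows from (1) and Loc.
- **(ii)** If $u$ is realised, so is $uv\ell$ for some word $v$ over $\{0,d,-d\}$ and some marked $\ell$. Indeed, (1) and (G4) give $v$ such that $\Diamond_{\overline{uv}}\top\wedge\mathrm{Mk}$ holds somewhere. Now apply (G1) and Loc.
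- **(iii)** If $u\pi v$ is realised and $(\pi,\rho)$ is a matching pair, then $u\rho0v$ is realised. This follows from (1) and (G3).
- **(iv)** If $u0\ell$ is realised, so is $u\ell$. This follows from (1), because Loc implies $\Diamond_0L_\ell\to L_\ell$.

*Claim. If $\ell w\ell'$ is realised and $w$ has sum $g\in\{0,e,n\}$, then $(\ell,\ell')\in C_g$.*

Delete the labels in $w$. Let $Q$ be the set of words $v$ over $D$ such that $\ell v\ell'$ is realised. Rule (iii) with $\pi=0g'$ and $\rho=g'$ moves a letter $0$ one place to the right. Rule (iv) deletes a final $0$. So $Q$ is closed under deleting zeros. By (iii), it is then closed under replacing a factor $\pi$ by a matching $\rho$.

Such replacements let us split diagonal letters into axis letters, commute letters and cancel opposite letters. They turn $w$ into the one-letter word $g$. By (1), some point of $H$ satisfies $L_\ell\wedge\Diamond_gL_{\ell'}$, and Loc proves the claim.

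Now enumerate $\mathbb Z^2$ as $z_1,z_2,\dots$. Start with a realised word consisting of one initial label. At stage $k$, use (i) to extend the word until its sum is $z_k$, and to append a label. Then extend it by (ii). In the limit we obtain an infinite word whose finite factors are all realised.

Put $\lambda(z)=\ell$ if this word has a prefix $u\ell$ with sum $z$. Apply the claim to the factor between two occurrences of labels, reversed if necessary. The case $g=0$ shows that $\lambda$ is well defined. The cases $g=e,n$ give the adjacency conditions. The label $\lambda(0)$ is initial, and stage $k$ labels $z_k$ and puts a marked label on its diagonal. ∎

Both encodings below use a finite set of *sorts*. We identify sorts with satisfiable, pairwise incompatible and jointly exhaustive Boolean formulas. Thus every world of every model has exactly one sort, which announcements and updates do not change.

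## 4. Proof of Theorem 1(a)

Let $[!]$ have any rich range $\mathcal R$.

### 4.1 The formula

Let $J=\{1,\dots,14\}$. The sorts are the labels $\ell\in\Lambda$, the *ports* $p_g$ for $g\in D\setminus\{0\}$, the *flags* $f_j$ and *hub sorts* $h_j$ for $j\in J$, and the *marker* $m$. (Having several hub sorts matters only in Section 5.)

An edge $y\sim_i y'$ has *type* $(\sigma,i,\tau)$, where $\sigma,\tau$ are the sorts of $y,y'$. Edges of type $(h_j,b,h_k)$ are *hub edges*. For $g\ne0$ let $E_g=\{(p_g,b,p_{-g})\}$. Let $E_0$ contain all remaining types except those of hub edges.

Define a *move* $x\to_gx'$ to mean that $x\sim_ay\sim_iy'\sim_ax'$ for some middle edge with type in $E_g$. Then $\to_{-g}$ is the converse of $\to_g$, and $\to_0$ contains $\sim_a$. Every edge other than a hub edge is a move. The modality of $\to_g$ is

$$\Diamond_g\varphi=\bigvee_{(\sigma,i,\tau)\in E_g}\hat K_a(\sigma\wedge\hat K_i(\tau\wedge\hat K_a\varphi)).$$

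Put

$$L_\ell=\hat K_a\ell,\quad \mathrm{Mk}=\hat K_am,\quad \mathrm{hub}=\bigvee_jh_j,\quad \mathrm{cut}_j=K_a\neg f_j,\quad \mathsf H\varphi=K_b\Box_0\varphi,$$

$$\chi=p_d\vee p_{-d}\vee f_1\vee m,\qquad \mathbf{root}=[!]\big(\mathrm{cut}_1\to(\Box_d\mathrm{cut}_1\wedge\Box_{-d}\mathrm{cut}_1)\big).$$

Let $\Theta$ be the conjunction of the following formulas, where $(\pi,\rho)$ ranges over matching pairs.

- **(A1)** $\mathsf H\bigwedge_{g,g'}\Box_g\Box_{g'}\Big(\bigwedge_j(\hat K_af_j\wedge\hat K_ah_j)\wedge\bigwedge_{j\ne k}\neg(\hat K_bf_j\wedge\hat K_bf_k)\Big)$
- **(A2)** $\bigwedge_{j,g}[!]\big(\hat K_b\Diamond_0\Diamond_g(\mathrm{hub}\wedge\mathrm{cut}_j)\to\hat K_b\mathrm{cut}_j\big)$
- **(A3)** $\mathsf H\bigwedge_{j,(\pi,\rho)}[!](\Diamond_\pi\mathrm{cut}_j\to\Box_\rho\mathrm{cut}_j)$
- **(A4)** $\mathrm{Init}\wedge\mathsf H\,\mathrm{Loc}$
- **(A5)** $\mathsf H\big(\mathrm{Mk}\vee\hat K_a\langle\chi\rangle(\neg\mathbf{root}\wedge\langle\neg m\rangle\mathbf{root})\big)$

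The formula $\Theta$ is computable from $(T,t^*)$ and has the form stated in Theorem 1(a).

### 4.2 A solution gives a model

Given a solution $\lambda$, define $M_\lambda$ as follows. For $z\in\mathbb Z^2$, the *cell* $z$ contains one world $(z,\sigma)$ for each port, flag and hub sort $\sigma$. It also contains $(z,\lambda(z))$, and it contains $(z,m)$ iff $\lambda(z)$ is marked. The world $(z,\sigma)$ has sort $\sigma$, and its valuation depends only on $\sigma$.

The $a$-classes are the cells. All hub worlds form one $b$-class. Each pair $\{(z,p_g),(z+g,p_{-g})\}$ is a $b$-class. All other classes, for all agents, are singletons.

Evaluate $\Theta$ at $(0,h_1)$. There $\mathsf H$ ranges over all worlds, and $\to_g$ relates cell $z$ exactly to cell $z+g$. This gives (A1) and (A4).

In any submodel, the surviving hub worlds are $b$-related, which gives (A2). In any submodel, two paths from one world with equal sums end in the same $a$-class, which gives (A3).

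For (A5), let $\lambda(z)$ be unmarked, and consider $(z,p_d)$ in $N=M_\lambda|\chi$. Choose $g\in\{d,-d\}$ and $k\ge1$, with $k$ least, such that $\lambda(z+kg)$ is marked. In $N$, the existential formula $\varepsilon=\Diamond_g^k\mathrm{Mk}$ is true in cell $z$ and false in cell $z-g$. The announcement $K_b(\neg f_1\vee\neg\varepsilon)$ is available by richness. It deletes exactly the $f_1$-worlds of the cells satisfying $\varepsilon$, and so refutes **root**.

In $N|\neg m$, every translation of $\mathbb Z^2$ is an automorphism. An announcement therefore deletes all $f_1$-worlds or none, and **root** holds. Thus $\Theta$ is satisfied.

### 4.3 A model gives a solution

For the next two lemmas, assume only that $M,w_0$ satisfies (A1) and (A2). Let

$$H=\{x: w_0\sim_by\to_0x\text{ for some }y\}.$$

This is the range of $\mathsf H$ at $w_0$, and it contains the $b$-class of $w_0$. Let $H_2$ and $X$ be the sets of worlds reachable from $H$ by at most two moves and by finitely many moves, respectively. All three sets are unions of $a$-classes.

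Call a formula *admissible* if it is existential and its truth value is constant on each $a$-class. When $\mathcal R$ contains all epistemic formulas, replace "existential" by "epistemic" in this definition. Path formulas are admissible, and $\Diamond_g$ preserves admissibility.

**Lemma 6.** *Let $\varepsilon$ be admissible and let $F\subseteq H_2$ have at most 13 elements. There are $j\in J$ and $\alpha\in\mathcal R$ such that $\alpha$ holds throughout $F$ and, for every $x\in H_2$ satisfying $\alpha$,*

$$M,x\models\varepsilon\ \Longrightarrow\ M|\alpha,x\models\mathrm{cut}_j\ \Longrightarrow\ M,x\models\Diamond_0\varepsilon.$$

*Proof.* By (A1), each world of $F$ satisfies $\hat K_bf_j$ for at most one $j$. Choose $j$ such that no world of $F$ satisfies it. Take $\alpha\in\mathcal R$ equivalent to $K_b(\neg f_j\vee\neg\varepsilon)$. Then $\alpha$ holds throughout $F$.

If $x$ satisfies $\varepsilon$, so does every $f_j$-world in its $a$-class, and all these worlds are deleted. This is the first implication.

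For the second, (A1) gives an $f_j$-world $y\sim_ax$. It was deleted, so some $y'\sim_by$ satisfies $f_j\wedge\varepsilon$. Since $(f_j,b,f_j)\in E_0$, we have $x\to_0y'$. ∎

A move is witnessed by its starting world and at most three further worlds. It persists in every submodel containing them.

**Lemma 7.** *An admissible formula true somewhere in $X$ is true somewhere in $H$.*

*Proof.* First suppose $w_0\sim_by\to_0x\to_gx'$ and $x'\models\varepsilon$. By (A1), we may replace $x'$ by a hub world in its $a$-class. The path has at most eight witnesses, all in $H_2$. Apply Lemma 6 to them.

In $M|\alpha$, the antecedent of (A2) holds at $w_0$. Hence some surviving $v\sim_bw_0$ satisfies $\mathrm{cut}_j$. By Lemma 6, $M,v\models\Diamond_0\varepsilon$, so $\varepsilon$ holds somewhere in $H$.

In general, induct on the number of moves from $H$. If the last move is a $g$-move, the induction hypothesis shows that $\Diamond_g\varepsilon$ holds somewhere in $H$. Now apply the first case. ∎

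Suppose now that $M,w_0\models\Theta$. We show that the move system on $X$ is good. Lemma 7 gives (G1), and (A4) gives (G2).

**(G3).** Let $x\in H$ satisfy $\Diamond_\pi\varepsilon$. Choose a $\pi$-path from $x$ to an $\varepsilon$-world. By Loc, there is also a $\rho$-path from $x$, ending at some $x'$. Together they have at most $1+6+6=13$ witnesses, all in $H_2$. Apply Lemma 6 to them. In $M|\alpha$, the world $x$ satisfies $\Diamond_\pi\mathrm{cut}_j$, so $x'$ satisfies $\mathrm{cut}_j$ by (A3). Hence $M,x'\models\Diamond_0\varepsilon$.

**(G4).** Let $x\in H$. If $x\models\mathrm{Mk}$, take the empty word. Otherwise (A5) gives $y\sim_ax$ such that **root** is false at $y$ in $N=M|\chi$ and true at $y$ in $N|\neg m$. By locality, the connected component of $y$ in $N$ contains an $m$-world. Every edge of $N$ has its type in $E_0\cup E_d\cup E_{-d}$. A path from $y$ to that $m$-world therefore supplies the required word.

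By Proposition 5, a solution exists. Together with Section 4.2 and Lemmas 3 and 4, this proves Theorem 1(a). ∎

**Remark.** The lower bound needs a finite $A$ only for (G4), where every edge must have one of finitely many types. If $A$ is infinite, define types using only $a,b$, and omit (A5), (G4), rule (ii) and the diagonal condition. The proof then reduces the ordinary, undecidable problem of tiling $\mathbb N^2$ to satisfiability. So APAL⁺ is undecidable in that case too. We do not determine the exact complexity for infinite $A$.

## 5. Proof of Theorem 1(b)

Now $\mathcal R$ contains all epistemic formulas. Explicit announcements occur only in (A5), which was used only for (G4). It suffices to replace that conjunct.

Let $S_0$ consist of $p_d$, $p_{-d}$ and all flag and hub sorts. Put $\chi'=m\vee\bigvee S_0$ and

$$\mathrm{full}=\mathsf H\Big(\bigwedge_{\sigma\in S_0}\hat K_a\sigma\wedge\Diamond_d\mathrm{hub}\wedge\Diamond_{-d}\mathrm{hub}\Big),$$

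$$\mathrm{one}=\bigwedge_j\Big(\hat K_bh_j\wedge[!]\big(\hat K_bh_j\to\mathsf H(\mathrm{hub}\to\hat K_bh_j)\big)\Big),$$

$$\Gamma=\text{(A1)}\wedge\text{(A2)}\wedge\mathrm{one}\wedge\mathrm{full}\wedge\mathsf H\chi'\wedge\neg\mathbf{root}\wedge[!]\big((\mathrm{full}\wedge\mathsf H\neg m)\to\mathbf{root}\big).$$

The replacement is

- **(A5′)** $\mathsf H\big(\mathrm{Mk}\vee\hat K_a(\mathrm{hub}\wedge\langle!\rangle\Gamma)\big)$.

### 5.1 The model $M_\lambda$ satisfies (A5′)

Let $\lambda(z)$ be unmarked, and announce $\chi'$ at $y=(z,h_1)$. The first five conjuncts of $\Gamma$ hold, because each cell retains all sorts in $S_0$ and the hub worlds form one $b$-class. The formula **root** fails as in Section 4.2.

For the last conjunct, consider a further submodel in which $y$ satisfies $\mathrm{full}\wedge\mathsf H\neg m$. Let $Z$ be the set of cells that retain a hub world. Then $Z+d=Z$, and the connected component of $y$ is exactly $Z\times S_0$. Translation by $d$ is an automorphism of this component. By locality and symmetry, **root** holds at $y$.

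### 5.2 (A5′) implies (G4)

Let $x\in H$ not satisfy Mk. Then (A5′) gives $y\sim_ax$ and a submodel $N$ with $N,y\models\Gamma$. Let $H'$ be the range of $\mathsf H$ at $y$ in $N$. Let $Y$ be the set of worlds reachable from $y$ by moves in $N$. Applying Lemma 7 in $N,y$ to formulas $\hat K_a\neg\varphi$ gives:

(∗) Every epistemic formula true in $N$ throughout $H'$ is true throughout $Y$.

In particular, $\chi'$ holds throughout $Y$, so every move within $Y$ is a $0$-, $d$- or $(-d)$-move. Moves of $N$ are moves of $M$. It therefore suffices to show that $Y$ contains an $m$-world. Suppose it does not, and put $N_0=N|\neg m$.

*Step 1. In $N$, each epistemic formula $\beta=\hat K_b\varphi$ has the same value at all hub worlds of $Y$.*

By (∗), applied to $\mathrm{hub}\to\beta$ or $\mathrm{hub}\to\neg\beta$, it is enough to compare $y$ with a hub world $v\in H'$. Suppose $\gamma\in\{\beta,\neg\beta\}$ is true at $v$ and false at $y$.

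A path $y\sim_by_1\to_0v$ has at most five witnesses. Choose $j$ such that none has sort $h_j$, and announce $\neg(h_j\wedge\gamma)$. The path survives. Since $\gamma$ is constant on $b$-classes, $y$ still satisfies $\hat K_bh_j$ and $v$ does not. This contradicts the conjunct "one".

*Step 2. For every epistemic $\varphi$ there is an epistemic $\varphi^\circ$ such that, for all $v\in Y$, $N,v\models\varphi$ iff $N_0,v\models\varphi^\circ$.*

The translation fixes atoms and commutes with the Boolean connectives and with $\hat K_i$ for $i\ne b$. Let $\kappa_\varphi\in\{\top,\bot\}$ be the common value, in $N$, of $\hat K_b(\mathrm{hub}\wedge\varphi)$ at the hub worlds of $Y$. Set

$$(\hat K_b\varphi)^\circ=(\neg\mathrm{hub}\wedge\hat K_b\varphi^\circ)\vee\big(\mathrm{hub}\wedge(\kappa_\varphi\vee\hat K_b(\neg\mathrm{hub}\wedge\varphi^\circ))\big).$$

The equivalence follows by induction, since $Y$ is contained in $N_0$ and only hub edges can leave $Y$.

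*Step 3. The contradiction.*

Let $\alpha$ be an announcement refuting **root** at $y$ in $N$. The formula under the quantifier in **root**, evaluated at $y$, inspects only worlds of $Y$. By Step 2, $N|\alpha$ and $N_0|\alpha^\circ$ retain the same worlds of $Y$. So **root** also fails at $y$ in $N_0$.

However, $N_0,y\models\mathrm{full}\wedge\mathsf H\neg m$, because the range of $\mathsf H$ can only shrink and the witnesses required by "full" have sorts in $S_0$. This contradicts the last conjunct of $\Gamma$. Thus (G4) holds, and Theorem 1(b) follows. ∎

## 6. Proof of Theorem 1(c)

Relations are now arbitrary. We use one agent $a$ and redefine the abbreviations.

### 6.1 The formula

The sorts are the labels, the ports $p_g$ for all $g\in D$, and $o,c,f,m$. Put

$$\Diamond_g\varphi=\hat K_a(p_g\wedge\hat K_a(c\wedge\varphi)),\quad \mathsf H\varphi=K_a(c\to\varphi),\quad \hat{\mathsf H}\varphi=\hat K_a(c\wedge\varphi),$$

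$$L_\ell=\hat K_a\ell,\quad \mathrm{Mk}=\hat K_am,\quad \mathrm{cut}=K_a\neg f,\quad \mathrm{lab}=\bigvee_\ell L_\ell,\quad \mathrm{back}=\hat K_a(o\wedge\hat{\mathsf H}\,\mathrm{lab}).$$

A $g$-move is a two-arrow path through a $p_g$-world to a $c$-world. Define the updates

- $\mathrm{Del}(\varphi)=\{(\top,a,\neg\varphi)\}$,
- $\mathrm{Cut}(\varphi)=\{(\top,a,\neg f),(\neg\varphi,a,f)\}$,
- $\mathrm{Diag}=\{(c,a,p_d\vee p_{-d}\vee f\vee m),(p_d\vee p_{-d},a,c)\}$,

and the formulas

$$\mathbf{root}=[\updownarrow]\big(\mathrm{cut}\to(\Box_d\mathrm{cut}\wedge\Box_{-d}\mathrm{cut})\big),$$

$$\mathrm{guard}=[\mathrm{Del}(f)]\,\mathsf H\bigwedge_g\langle\updownarrow\rangle\big(\Diamond_g\top\wedge\mathrm{back}\wedge[\updownarrow](\mathrm{back}\to\Box_g\mathrm{lab})\big).$$

Take the conjunction of the following.

- **(B1)** $\hat{\mathsf H}\,\mathrm{Init}\wedge\mathsf H\big(\mathrm{Loc}\wedge\bigwedge_{\pi\in D^{\le2}}\Box_\pi\hat K_af\big)$
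- **(B2)** $\mathsf H\bigwedge_{(\pi,\rho)}[\updownarrow](\Diamond_\pi\mathrm{cut}\to\Box_\rho\mathrm{cut})$
- **(B3)** $\mathrm{guard}\wedge[\updownarrow]\big(\mathrm{guard}\to\bigwedge_g(\hat{\mathsf H}\Diamond_g\mathrm{cut}\to\hat{\mathsf H}\,\mathrm{cut})\big)$
- **(B4)** $\mathsf H\big(\mathrm{Mk}\vee[\mathrm{Diag}](\neg\mathbf{root}\wedge[\mathrm{Del}(m)]\mathbf{root})\big)$

### 6.2 A solution gives a model

Given $\lambda$, take a world $w_0$ of sort $o$, with arrows to and from each world $(z,c)$, $z\in\mathbb Z^2$. From $(z,c)$ add arrows to $(z,f)$, to $(z,\lambda(z))$, to each $(z,p_g)$, and to $(z,m)$ if $\lambda(z)$ is marked. Add an arrow from $(z,p_g)$ to $(z+g,c)$. Valuations depend only on sorts, except that for each $z$ a fresh atom $q_z$ is true exactly at $(z,\lambda(z))$. Evaluate at $w_0$.

(B1) is immediate. (B2) holds because, after any update, paths from $(z,c)$ with equal sums end at the same world.

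For (B4), let $\lambda(z)$ be unmarked and choose $g,k$ as in Section 4.2. After Diag, the update $\mathrm{Cut}(\Diamond_g^k\mathrm{Mk})$ refutes **root** at $(z,c)$. After Diag and $\mathrm{Del}(m)$, translation by $d$ is an automorphism of the submodel generated by $(z,c)$, so **root** holds.

To verify "guard" for $(z,c)$ and $g$, use the update $\{(\neg o,a,\top),(o,a,\hat K_aq_{z+g})\}$. It leaves $(z+g,c)$ as the only successor of $w_0$. Then $\Diamond_g\top\wedge\mathrm{back}$ holds at $(z,c)$, and "back" implies $\Box_g\mathrm{lab}$ after every further update.

Finally, let $N$ be an updated model in which "guard" holds at $w_0$. Suppose that, in $N$, $x=(z,c)$ is a successor of $w_0$, and let $y=(z+g,c)$. We show that $y$ is also a successor of $w_0$, which gives the second conjunct of (B3).

Take the further updated model that "guard" supplies for $x$ and $g$. There $x\to_gy$, and "back" gives a successor $y'$ of $w_0$ satisfying "lab". If $y'\ne y$, the update $\mathrm{Del}(q_{z+g})$ preserves "back" and the move $x\to_gy$, but makes "lab" false at $y$. This contradicts "guard". So $y'=y$. Since updates only delete arrows, $y$ is a successor of $w_0$ in $N$.

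### 6.3 A model gives a solution

Suppose $M,w_0$ satisfies (B1)–(B4). Let $H$ be the set of successors of $w_0$ of sort $c$, and $X$ the set of worlds reachable from $H$ by moves.

Let $\varphi$ be epistemic. The update $\mathrm{Cut}(\varphi)$ changes neither $H$ nor the moves. By (B1), a world within two moves of $H$ satisfies "cut" afterwards iff it satisfied $\varphi$ before. Also,

$$M*\mathrm{Cut}(\varphi)*\mathrm{Del}(f)=M*\mathrm{Del}(f),$$

so "guard" remains true at $w_0$. Therefore (B2) and (B3) give, in $M$,

$$\Diamond_\pi\varphi\to\Box_\rho\varphi\quad\text{throughout }H,\tag{2}$$

$$\hat{\mathsf H}\Diamond_g\varphi\to\hat{\mathsf H}\varphi\quad\text{at }w_0.\tag{3}$$

By (3) and induction on the number of moves, every epistemic formula true somewhere in $X$ is true somewhere in $H$. Hence Loc and all instances of (2) hold throughout $X$.

Identify worlds of $X$ that satisfy the same epistemic formulas. Relate two classes by $\to_g$ if some representatives are so related. This preserves the truth of path formulas and of Loc.

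If $x\to_gy$, then Loc gives a move $y\to_{-g}x'$. By (2), with $\pi$ empty and $\rho=g(-g)$, the worlds $x$ and $x'$ are identified. So the quotient, with the image of $H$, is a move system.

We have already shown (G1), and (B1) gives (G2). For (G3), combine (2), including its instance $\varepsilon\to\Box_0\varepsilon$, with the existence of all moves.

For (G4), let $x\in H$ not satisfy Mk. By (B4) and locality, an $m$-world is reachable from $x$ in $M*\mathrm{Diag}$. Any such path consists of $d$- and $(-d)$-moves followed by an arrow to the $m$-world.

The system is good, so Proposition 5 gives a solution. Lemmas 3 and 4 complete the proof of Theorem 1(c). ∎

Corollary 2 follows, because a Π¹₁-complete set is not arithmetical, while the theorems of a calculus with finite checkable proofs are recursively enumerable.
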